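\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\red}{\mathrm{red}}

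\begin{document}

\title[Degrees of canonical Fano threefolds and fourfolds]{Upper bounds for degrees of canonical Fano threefolds and fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We refine the bound $72$ for the degree of a canonical weak Fano $3$-fold: if the alpha invariant $\alpha$ is less than $1/6$, then the degree is at most $36/(1-6\alpha)$, with equality for exactly six anti-canonical models. We also prove that a canonical weak Fano $4$-fold has degree less than $31327$. This is within a factor of $9$ of the optimal bound.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are defined over $\bC$.

A {\it weak Fano variety} is a normal projective variety $X$ such that $-K_X$ is nef and big. It is {\it Fano} if $-K_X$ is ample. Its {\it degree} is $(-K_X)^{\dim X}$. If $X$ is klt, its {\it alpha invariant} is
\[
\alpha(X):=\inf\{\lct(X;D)\mid 0\leq D\sim_{\bQ}-K_X\}.
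\]
In each dimension the degrees of canonical weak Fano varieties are bounded (\cite{Bir21}), and one wants to know the best bound and the geometry behind it.

In dimension $3$, Jiang, Zhang, and Zou \cite{JZZ25} proved that the degree is at most $72$, with equality exactly when the anti-canonical model is $\bP(1,1,1,3)$ or $\bP(1,1,4,6)$. Their theorem followed the Gorenstein case \cite{Pro05}, the general bound $324$ \cite{JZ23}, and the $\bQ$-factorial case of Picard number $1$ \cite{JLL25}. Degrees just below $72$ were studied in \cite{Kar09, Li25}.

In dimension $4$, the expected bound is $3528$, the degree of $\bP(1,1,12,28,42)$. It holds for toric varieties \cite{BKN22}, and Bie and Yu \cite{BY26} recently proved it in the Gorenstein case of Picard number $1$. For arbitrary canonical Fano $4$-folds, Birkar \cite{Bir22} gave an explicit but very large bound. For the growth of the bounds on $\epsilon$-lc varieties as $\epsilon\to0$, see \cite{BDY26}.

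We improve the theorem of \cite{JZZ25} in two directions. First, the number $72$ is one value of a sharp bound in terms of the alpha invariant.

\begin{thm}\label{thm 3}
Let $X$ be a canonical weak Fano $3$-fold with $\alpha:=\alpha(X)<\frac16$. Then:
\begin{enumerate}
\item $(-K_X)^3\leq \dfrac{36}{1-6\alpha}$;
\item $h^0(X,-mK_X)\leq (2m+1)\Big(\dfrac{3m(m+1)}{1-6\alpha}+1\Big)$ for every integer $m\geq1$;
\item equality holds in (1) if and only if the anti-canonical model of $X$ is $\bP(1,k,2k+2,3k+3)$ for some $k\in\{1,\dots,6\}$;
\item $\alpha>\frac1{858}$.
\end{enumerate}
\end{thm}

At $\alpha=\frac1{12}$, (1) and (2) are the two inequalities of \cite[Theorem~1.1]{JZZ25}, and for smaller $\alpha$ they are strictly stronger. The varieties in (3) have degrees $72$, $54$, $48$, $45$, $\frac{216}5$, and $42$.

Second, we extend the degree bound to dimension $4$, with no assumption on the Gorenstein index or the Picard number.

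\begin{thm}\label{thm 4}
Let $X$ be a canonical weak Fano $4$-fold.
\begin{enumerate}
\item We have $(-K_X)^4<31327$.
\item If $(-K_X)^4>\frac{16875}{8}$, then there is a birational contraction $X\dashrightarrow X_0$ to a $\bQ$-factorial canonical Fano $4$-fold with $\rho(X_0)=1$, and a prime divisor $M$ on $X_0$ moving in a pencil, such that $-K_{X_0}\equiv wM$ with $24<w\leq 858$ and
\[
(-K_X)^4\leq(-K_{X_0})^4\leq\frac{36w^2}{w-12}.
\]
\item If $w\leq84$ in (2), then $(-K_X)^4\leq3528$, with equality if and only if the anti-canonical model of $X$ is $\bP(1,1,12,28,42)$.
\end{enumerate}
\end{thm}

\begin{remark}
\begin{enumerate}
\item The number $w$ is at most the $\bQ$-Fano index of $X_0$. Hence $3528$ is the optimal bound for $\bQ$-factorial canonical Fano $4$-folds of Picard number $1$ and $\bQ$-Fano index at most $84$, Gorenstein or not.
\item We do not prove the bound $3528$ in general, and we do not expect the constants $858$ and $31327$ to be optimal. It would suffice to improve $w\leq858$ to $w\leq 84$.
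\end{enumerate}
\end{remark}

We now outline the proofs. Jets at a general point bound the degree in terms of the Harder--Narasimhan slopes of the tangent sheaf. This method is used by Lyu and Zhang \cite{LZ26} for semistable tangent bundles, and by Bie and Yu \cite{BY26} for Gorenstein $4$-folds. The threshold $\frac{16875}8$, above which the rank $3$ term of the filtration defines a pencil, also appears in \cite{BY26}. We need a logarithmic version of the jet inequality, together with its equality case.

The main problem is to bound the slopes from below when intersection numbers are not integers. A destabilizing subsheaf defines a foliation with algebraic leaves. By a result of \cite{JLL25}, a general leaf carries a structure which we call an $\ell$-triple, and a small slope means a large $\ell$. We show that $\ell\leq2$, $\ell\leq6$, and $\ell<858$ in dimensions $1$, $2$, and $3$; the first bound is essentially in \cite{JLL25}. For the last one we increase a boundary gradually, as in \cite{Bir22}. The gap theorem for minimal log discrepancies \cite{Jia21, LX21} keeps the resulting Fano $3$-folds canonical, so the bound $66$ for their Fano indices \cite{JL25} applies. This gives $858=13\cdot66$. For higher Picard number, we contract fixed divisors as in \cite{JZZ25}, and then take slopes with respect to a weighted sum of curves in the fibers of several Mori fiber spaces.

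Section~\ref{sec 2} collects notation and known results. Section~\ref{sec 3} treats $\ell$-triples. Section~\ref{sec 4} bounds volumes by slopes and treats $4$-folds with $\rho\geq2$. The main theorems are proved in Section~\ref{sec 5}.

\section{Preliminaries}\label{sec 2}
Our terminology is that of \cite{KM}.

\subsection{Singularities and birational contractions}
Let $Y$ be a normal variety and $\Theta$ a $\bQ$-divisor, not necessarily effective, such that $K_Y+\Theta$ is $\bQ$-Cartier. For a prime divisor $v$ over $Y$, possibly on $Y$, we write $A_{Y,\Theta}(v)$ for its log discrepancy. For a $\bQ$-Cartier divisor $D$, we write $v(D)$ for the coefficient of $v$ in the pullback of $D$. We say that $(Y,\Theta)$ is {\it $1$-lc} if $A_{Y,\Theta}(v)\geq1$ for all $v$. This forces $\Theta\leq0$, and $(Y,0)$ is $1$-lc if and only if $Y$ is canonical.

A {\it birational contraction} is a birational map whose inverse contracts no divisor.

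\begin{lem}\label{lem neg}
Let $Y\dashrightarrow Y'$ be a birational contraction of normal projective varieties. Suppose that $L=-(K_Y+\Theta)$ is nef and that its pushforward $L'=-(K_{Y'}+\Theta')$ is $\bQ$-Cartier. Then $A_{Y',\Theta'}\geq A_{Y,\Theta}$ and $\Vol(L')\geq\Vol(L)$. If $L'$ is ample and the volumes are equal, then $Y\to Y'$ is a morphism and $L$ is the pullback of $L'$.
\end{lem}
\begin{proof}
On a common resolution, the pullback of $L'$ minus that of $L$ is effective by the negativity lemma. This gives both inequalities. In the last situation the difference vanishes by \cite[Theorem~A]{FKL16}.
\end{proof}

On a $\bQ$-factorial variety of Fano type we may run an MMP for any divisor, and the outcome is again of Fano type (\cite{BCHM}). In particular, for a prime divisor $B$, a $(-B)$-MMP does not contract $B$ and ends with a Mori fiber space on which $B$ is relatively ample.

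\begin{lem}[{\cite[Lemmas~3.8--3.10]{JZZ25}}]\label{lem fixed}
Every canonical weak Fano variety has a birational contraction to a $\bQ$-factorial canonical weak Fano variety $X_0$, of at least the same degree, on which every MMP is an isomorphism in codimension $1$ and has a canonical outcome.
\end{lem}
Indeed, one takes a small $\bQ$-factorialization and contracts, one at a time, prime divisors no multiple of which moves.

\subsection{Two theorems on $3$-folds}
The {\it $\bQ$-Fano index} of a Fano variety $Y$ is the largest integer $q$ such that $-K_Y\sim_\bQ q\Lambda$ for a Weil divisor $\Lambda$.

\begin{thm}\label{thm known}
\begin{enumerate}
\item \textup{(\cite{LX21})} Let $Y$ be a $\bQ$-Gorenstein $3$-fold with $A_{Y,0}(v)>\frac{12}{13}$ for all $v$. Then $Y$ is canonical.
\item \textup{(\cite{JL25})} The $\bQ$-Fano index of a canonical Fano $3$-fold is at most $66$.
\end{enumerate}
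\end{thm}

\subsection{Slopes and foliations}\label{subsec slopes}
Let $Y$ be a $\bQ$-factorial normal projective variety. We use curve classes $\gamma$ which are positive combinations of general members of covering families of curves in the smooth locus. The {\it degree} of a torsion-free sheaf $\cE$ is $c_1(\cE)\cdot\gamma$. Harder--Narasimhan filtrations exist, and reflexive tensor products of semistable sheaves are semistable (\cite{GKP16}).

The {\it slopes} $\beta_1\geq\dots\geq\beta_n$ of a sheaf $\cE$ of rank $n$ are the slopes of the graded pieces, each repeated according to its rank. An {\it HN term} is a member of the filtration other than $0$ and $\cE$. It is {\it positive} if all its slopes are positive. We note:
\begin{equation}\label{eq pos}
\begin{gathered}
\text{if $\deg\cE>0$ and every positive HN term has degree $<\deg\cE$,}\\
\text{then $\beta_n>0$.}
\end{gathered}
\end{equation}

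\begin{lem}\label{lem major}
Let $b_1\geq\dots\geq b_n>0$ have sum $\deg\cE$. Suppose that, for each $r$, an HN term of rank $r$ has degree at most $b_1+\dots+b_r$. Then so does every subsheaf of rank $r$. Moreover $\beta_n>0$ and $\prod\beta_i\geq\prod b_i$, with equality only if $\beta_i=b_i$ for all $i$.
\end{lem}
\begin{proof}
The vertices of the Harder--Narasimhan polygon lie on or below the concave polygon with slopes $b_i$, hence so does the whole polygon. Thus $(b_i)$ majorizes $(\beta_i)$, and we conclude by the strict concavity of the logarithm.
\end{proof}

Let $Y\to T$ be a fibration, $D$ a reduced divisor, and $\cE=\cT_{Y/T}(-\log D)$ the sheaf of vertical vector fields tangent to $D$. A positive HN term $\cG$ of $\cE$ is closed under the Lie bracket, because the map $\wedge^2\cG\to\cE/\cG$ vanishes by comparing slopes. Its saturation in $\cT_Y$ has positive slopes. It is therefore an algebraically integrable foliation, by \cite[Theorem~1.1]{CP19} applied on a resolution.

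An algebraically integrable foliation $\cF$ has a {\it family of leaves}. This is an equidimensional fibration $U\to S$ of normal projective varieties, with a birational morphism $e\colon U\to Y$ whose restriction to a general fiber $G$ is the normalization of the closure of a leaf.

\begin{prop}[{\cite[\S3.2]{JLL25}}]\label{prop JLL}
We have $K_{e^{-1}\cF}+\Delta\sim_\bQ e^*K_\cF$ for an effective $e$-exceptional $\bQ$-divisor $\Delta$. Every $e$-exceptional prime divisor dominating $S$ has coefficient at least $1$ in $\Delta$.
\end{prop}

\section{Geometry of leaves}\label{sec 3}
In this section we describe the structure carried by a general leaf, and bound it in dimensions at most $3$ (Theorems~\ref{thm dim2} and \ref{thm dim3}).

\subsection{Triples}
\begin{definition}
Let $\ell>1$ be rational. An {\it $\ell$-triple} $(G,E,N)$ consists of a normal projective variety $G$ of positive dimension and effective $\bQ$-divisors $E$ and $N$, with $N$ $\bQ$-Cartier, such that:
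\begin{enumerate}
\item $(G,-E)$ is $1$-lc;
\item $L:=-K_G+E$ is ample and $L\equiv\ell N$;
\item $N\geq E+N_{\red}$.
\end{enumerate}
\end{definition}
Condition (3) says that $\Supp E\subset\Supp N$ and that $A_{G,-E}(C)\leq\mult_CN$ for every component $C$ of $N$. Scaling $N$ up turns an $\ell$-triple into an $\ell'$-triple for any rational $1<\ell'\leq\ell$.

\begin{notation}\label{not MFS}
Let $Y\to T$ be a fibration of normal projective varieties, with $Y$ $\bQ$-factorial, $\rho(Y/T)=1$, and relative dimension $d>0$. Let $D$ be a reduced divisor, possibly zero, and let $E\geq0$ be supported on $D$. Assume that $(Y,-E)$ is $1$-lc and that $L=-K_Y+E$ is ample over $T$. Let $\gamma$ be the class of a complete intersection curve in a general fiber, scaled so that $L\cdot\gamma=1$.
\end{notation}

\begin{lem}\label{lem leaf}
In Notation~\ref{not MFS}, let $\cG\subset\cT_{Y/T}(-\log D)$ be a saturated subsheaf of rank $0<r<d$ and degree $\beta>0$. Suppose that its saturation $\cF$ in $\cT_Y$ is an algebraically integrable foliation. Then $\beta<1$, and there is a $\frac1{1-\beta}$-triple of dimension $r$.
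\end{lem}
\begin{proof}
Let $D_h$ be the sum of the components of $D$ which are not $\cF$-invariant. Then $c_1(\cG)=-K_\cF-D_h$. On the family of leaves write $K_U-E_U=e^*(K_Y-E)$, and on a general fiber $G$ put
\[
E_G=E_U|_G,\qquad N=(\Delta+e^*D_h+E_U)|_G.
\]
Then $(G,-E_G)$ is $1$-lc, and $L_G=-K_G+E_G$ is ample since $e|_G$ is finite. Moreover
\[
N\sim_\bQ e^*(K_\cF+D_h+L)|_G\equiv(1-\beta)L_G.
\]
Each component of $N$ lies on a divisor which dominates $S$ and is either exceptional or a strict transform of a component of $D_h$. So $N\geq E_G+N_\red$ by Proposition~\ref{prop JLL}.

It remains to show that $N\neq0$. Otherwise no exceptional divisor dominates $S$. As $Y$ is $\bQ$-factorial, $e$ is then an isomorphism near $G$. Since $r<d$, we can choose a divisor on $S$ which dominates $T$ and misses the image of $G$. It gives a divisor on $Y$ which is ample over $T$ and disjoint from $e(G)$. This is absurd.
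\end{proof}

\begin{lem}\label{lem irred}
Let $(G,E,N)$ be an $\ell$-triple of dimension $n\geq2$, where $G$ is $\bQ$-factorial and klt with $\rho(G)=1$. If there is no $\ell$-triple of dimension $n-1$, then $N_\red$ is irreducible.
\end{lem}
\begin{proof}
Put $D=N_\red$. The divisor $-K_G\equiv\ell N-E$ is ample, so numerical and $\bQ$-linear equivalence agree on $G$. If $D$ is reducible, there is thus a non-constant rational function $u$ with divisor supported on $D$. The kernel $\cG$ of $du/u\colon\cT_G(-\log D)\to\OO_G$ is algebraically integrable of rank $n-1$, and
\[
\deg\cG\geq-(K_G+D)\cdot\gamma\geq(L-N)\cdot\gamma=1-\tfrac1\ell.
\]
This contradicts Lemma~\ref{lem leaf}.
\end{proof}

The next lemma replaces a triple by one with mild singularities.

\begin{lem}\label{lem plt}
Let $(G,E,N)$ be an $\ell$-triple of dimension $n\geq2$, and suppose that there is no $\ell$-triple of smaller dimension. Then for some $\ell'\geq\ell$ and $\kappa\geq1$ there is an $\ell'$-triple $(Y,(\kappa-1)B,\kappa B)$ of dimension $n$ such that:
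\begin{enumerate}
\item $Y$ is $\bQ$-factorial, $\rho(Y)=1$, $B$ is prime, and $(Y,B)$ is plt;
\item $A_{G,-E}(v)\geq\frac{\ell}{\ell'}v(N)$ for all prime divisors $v$ over $G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $W\to G$ be a log resolution of $(G,N)$. Let $L_W$ and $N_W$ be the pullbacks of $L$ and $N$, and write $L_W=-K_W+E_W$. Let $D_W$ be the sum of all exceptional prime divisors and the strict transform of $N_\red$.

The divisor $K_W+D_W+L_W=D_W+E_W$ is big, since it is effective and its support contains that of $N_W$. On the other hand,
\[
K_W+D_W+(1-\tfrac1\ell)L_W\equiv D_W+E_W-N_W
\]
is not big, since the right side has pushforward $\leq0$ on $G$. So the pseudo-effective threshold $\tau$ of $K_W+D_W$ with respect to $L_W$ has the form $1-1/\ell'$ with $\ell\leq\ell'<\infty$.

As $L_W$ is semi-ample and big, $\tau$ is rational and $K_W+D_W+\tau L_W$ has a good minimal model (\cite{BCHM}). Over its ample model we run a further MMP, with $\tau$ slightly decreased. We obtain a Mori fiber space $Y\to T$ such that $(Y,D_Y)$ is $\bQ$-factorial dlt and $K_Y+D_Y+\tau L_Y\equiv_T0$; subscripts denote pushforwards. The map $W\dashrightarrow Y$ is $(K_W+D_W+\tau L_W)$-non-positive.

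The divisor $L_Y$ is big, hence ample over $T$, and $L_Y\equiv_T\ell'(D_Y+E_Y)$. By Lemma~\ref{lem neg}, $(Y,-E_Y)$ is $1$-lc. So $E_Y$ and $D_Y+E_Y$ define an $\ell'$-triple on a general fiber. By assumption $T$ is a point, and $B:=D_Y$ is prime by Lemma~\ref{lem irred}. This gives (1).

Put $\Gamma=D_W+E_W-\frac\ell{\ell'}N_W\equiv K_W+D_W+\tau L_W$. Its pushforward to $Y$ is a numerically trivial multiple of $B$, so it is zero. Non-positivity of $W\dashrightarrow Y$ now gives $\Gamma\geq0$. In other words $\frac\ell{\ell'}N_W-E_W\leq D_W$, which implies (2).
\end{proof}

\subsection{Curves and surfaces}
\begin{thm}\label{thm dim2}
An $\ell$-triple has $\ell\leq2$ in dimension $1$, and $\ell\leq6$ in dimension $2$.
\end{thm}
\begin{proof}
On a curve, $\deg L\leq2+\deg E$ and $\deg N\geq1+\deg E$. So $\ell\leq2$.

Suppose that $\ell>6$ in dimension $2$. By Lemma~\ref{lem plt}, we may assume that the triple is $(Y,(\kappa-1)B,\kappa B)$ with $(Y,B)$ plt. The divisor $-(K_Y+B)\equiv(\ell-1)\kappa B$ is ample, so $B\simeq\bP^1$. At each point of $B$ the pair is analytically toric. If $n_i$ are the indices of the singular points on $B$, then adjunction gives
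\begin{equation}\label{eq adj}
(\ell-1)\kappa B^2=2-\sum\Big(1-\frac1{n_i}\Big)>0.
\end{equation}
Thus there are at most three such points. If there are three, their indices are $(2,2,k)$, $(2,3,3)$, $(2,3,4)$, or $(2,3,5)$. Let $n$ be the least common multiple of the indices. Then $B^2\geq1/n$, while the right side of \eqref{eq adj} is at most $2/n$. So $\ell\leq3$, a contradiction.

Hence we can choose points $P_1,P_2\in B$, of indices $n_1,n_2\geq1$, outside which $Y$ is smooth along $B$. On the minimal resolution, the preimage of $B$ is a chain of rational curves. Their self-intersections determine primitive vectors $e_1,c,e_2\in\bZ^2$ such that the cone $\langle e_i,c\rangle$ describes $(Y,B)$ at $P_i$, the vector $c$ corresponds to $B$, and
\[
\frac{e_1}{n_1}+\frac{e_2}{n_2}+(B^2)\,c=0.
\]
Primitive vectors in these cones are divisors over $Y$. Their log discrepancies for $(Y,(1-\kappa)B)$ are given by the function $A$ which is linear on each cone and satisfies $A(e_i)=1$ and $A(c)=\kappa$. So $A\geq1$ on all non-zero lattice points of the two cones.

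Put $b_i=1/(n_i\ell\kappa B^2)$, and assume that $b_1\geq b_2$. Then $b_1+b_2=1-1/\ell$ by \eqref{eq adj}. For integers $m_1,m_2\geq0$, not both zero, put $z=\max_i m_i/b_i$. The lattice point
\[
-m_1e_1-m_2e_2=\sum_i(zb_i-m_i)e_i+\frac z{\ell\kappa}\,c
\]
is non-zero and lies in one of the cones. Evaluating $A$ gives $z-m_1-m_2\geq1$. Taking $(m_1,m_2)=(1,0)$ and $(1,1)$, we get $b_1\leq\frac12$ and $b_2\leq\frac13$. Hence $\ell\leq6$, a contradiction.
\end{proof}

Combining this with \S\ref{subsec slopes} and Lemma~\ref{lem leaf}, we obtain:

\begin{cor}\label{cor slopes}
In Notation~\ref{not MFS}, a positive HN term of $\cT_{Y/T}(-\log D)$ has degree less than $1$. Its degree is at most $\frac12$ if it has rank $1$, and at most $\frac56$ if it has rank $2$.
\end{cor}

\subsection{Threefolds}
\begin{prop}\label{prop gap}
Let $(G,E,2H)$ be a $\frac w2$-triple of dimension $3$. If $H\geq E$ and $(G,H-E)$ is klt, then $w\leq858$.
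\end{prop}
\begin{proof}
Suppose that $w>858$. For a prime divisor $v$ over $G$ and $0\leq t\leq1$, put
\[
A_t(v)=A_{G,-E}(v)-t\,v(H),\qquad m(v)=1-A_0(v)+w\,v(H).
\]
Thus $m(v)$ is the coefficient of $v$ in the crepant pullback of $wH-E\equiv-K_G$. Only finitely many $v$ have $A_1(v)<1$. Therefore
\[
\mu(t):=\min\{1,\inf_vA_t(v)\}
\]
is continuous on $[0,1]$, and $\mu(0)=1$.

\begin{claim}\label{claim}
If $\mu(t)>\frac{12}{13}$ and $A_t(v)\leq1$, then $m(v)\leq66$.
\end{claim}
\begin{proof}
Suppose that $m(v)>66$. Then $w\,v(H)>66$, so
\[
7A_0(v)\leq7+7v(H)\leq w\,v(H).
\]
Every component $C$ of $H$ also satisfies $7A_0(C)\leq14\mult_CH\leq w\mult_CH$.

Since $A_1(v)\leq1$, there is a $\bQ$-factorial model $G'\to G$ on which $v$ is a divisor and which extracts no other divisor (\cite[Corollary~1.4.3]{BCHM}). The crepant pullback of $(G,H-E)$ is effective and klt, and $-(K_G+H-E)\equiv(w-1)H$ is ample. So $G'$ is of Fano type. A $(-v)$-MMP on $G'$ ends with a Mori fiber space $Y\to T$ on which $v$ is a divisor $B$.

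Let $H_Y$ and $-E_Y$ be the pushforwards of the pullback of $H$ and of the crepant pullback of $-E$. By Lemma~\ref{lem neg} and the inequalities above, $E_Y$ and $\frac w7H_Y$ define a $7$-triple on a general fiber. By Theorem~\ref{thm dim2}, $T$ is a point. By Lemma~\ref{lem irred}, both divisors are supported on $B$. Hence
\[
-K_Y\equiv m(v)B,\qquad tH_Y-E_Y=(1-A_t(v))B\geq0.
\]
As $-(K_G+tH-E)$ is ample, Lemma~\ref{lem neg} gives
\[
A_{Y,0}\geq A_{Y,\,tH_Y-E_Y}\geq A_t>\tfrac{12}{13}.
\]
By Theorem~\ref{thm known}, $Y$ is a canonical Fano $3$-fold and $m(v)\leq66$. This is a contradiction.
\end{proof}

We have $A_t(v)=(1-\frac tw)A_0(v)+\frac tw(1-m(v))\geq1-\frac tw\,m(v)$. So by the claim, $\mu(t)>\frac{12}{13}$ implies $\mu(t)\geq1-\frac{66}w$. Since $1-\frac{66}w>\frac{12}{13}$, continuity gives $\mu(1)>\frac{12}{13}$.

Let $C$ be a component of $H$. Then $A_1(C)\leq1$ as $H\geq E$, so $m(C)\leq66$. But $\mult_CH\geq\frac12$, so $m(C)\geq(w-1)\mult_CH>66$. This is a contradiction.
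\end{proof}

\begin{thm}\label{thm dim3}
An $\ell$-triple $(G,E,N)$ of dimension $3$ has $\ell<858$. If $N\geq2E$, then $\ell\leq429$.
\end{thm}
\begin{proof}
We may assume that $\ell>6$. Take $Y$, $B$, $\kappa$, $\ell'$ as in Lemma~\ref{lem plt}, and put $\kappa'=\max\{\kappa-1,\kappa/2\}<\kappa$. Proposition~\ref{prop gap} applies to $(Y,(\kappa-1)B,2\kappa'B)$ with $w=\ell'\kappa/\kappa'$. Hence $\ell\leq\ell'<858$.

Suppose that $N\geq2E$ and $\ell>429$. Then $\ell/\ell'>\frac12$, so $(G,\frac12N-E)$ is klt by Lemma~\ref{lem plt}(2). Proposition~\ref{prop gap} with $H=\frac12N$ gives $2\ell\leq858$, a contradiction.
\end{proof}

\section{Volumes and slopes}\label{sec 4}
\subsection{Jets along a subsheaf}
In this subsection, $Y$ is a $\bQ$-factorial normal projective variety of dimension $n$, and $L$ is a nef and big $\bQ$-divisor. We fix $\gamma$ as in \S\ref{subsec slopes} with $L\cdot\gamma=1$. The integer $m$ is always sufficiently divisible. The following is a variant of the jet arguments of \cite{LZ26, BY26}.

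\begin{lem}\label{lem jets}
Let $\cG\subset\cT_Y$ be a reflexive subsheaf of rank $r$, closed under the Lie bracket, with positive slopes $\beta_1,\dots,\beta_r$. Let $V>0$. Suppose that for each $m$ we have $h_m=Vm^r/r!+o(m^r)$ sections $s_i\in H^0(Y,mL)$ and effective divisors $D_i\leq\operatorname{div}(s_i)$ such that:
\begin{enumerate}
\item the $s_i$ are linearly independent on a general leaf of $\cG$;
\item $\cG$ preserves each ideal $\OO_Y(-D_i)$;
\item the average of the numbers $D_i\cdot\gamma$ is $\sigma m+o(m)$.
\end{enumerate}
Then $V\beta_1\cdots\beta_r\leq\big(\frac{r+1}r(1-\sigma)\big)^r$.
\end{lem}
\begin{proof}
We may discard subsets of codimension $2$, so that $Y$ is smooth and all sheaves are locally free. Let $\mathcal D^k$ be the sheaf of differential operators generated by products of at most $k$ sections of $\cG$. As $\cG$ is closed under the bracket, $\mathcal D^k/\mathcal D^{k-1}\simeq\Sym^k\cG$. So the sheaf of jets $J^k=(\mathcal D^k\otimes\OO_Y(-mL))^*$ has a filtration with quotients $\Sym^j\cG^*\otimes\OO_Y(mL)$ for $0\leq j\leq k$.

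Refine it using the Harder--Narasimhan filtration of $\cG$. The quotients become semistable. Their slopes, counted with rank, are the numbers $m-\beta\cdot a$ for $a\in\bZ_{\geq0}^r$ with $|a|\leq k$.

By (2), the jet of $s_i$ vanishes along $D_i$. By (1), the resulting map $\bigoplus\OO_Y(D_i)\to J^k$ is injective for $k\gg0$. Intersecting its image with the filtration and taking degrees, we find a set $\Sigma_m\subset\bZ_{\geq0}^r$ of $h_m$ elements with
\begin{equation}\label{eq jets}
\sum_iD_i\cdot\gamma\leq\sum_{a\in\Sigma_m}(m-\beta\cdot a).
\end{equation}
As $R\to\infty$, the simplex $\{a\geq0\mid\beta\cdot a\leq R\}$ has asymptotically $R^r/(r!\prod\beta_i)$ lattice points, and the average of $\beta\cdot a$ over them is asymptotic to $\frac r{r+1}R$. Thus the average of $\beta\cdot a$ over $\Sigma_m$ is at least $\frac r{r+1}(V\prod\beta_i)^{1/r}m+o(m)$. Now use \eqref{eq jets}.
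\end{proof}

\begin{prop}\label{prop vol}
Suppose that the sheaf $\cG$ below has positive slopes $\beta_i$.
\begin{enumerate}
\item If $\cG=\cT_Y$, then $L^n\prod\beta_i\leq(1+\frac1n)^n$.
\item If $\rho(Y)=1$ and $\cG=\cT_Y(-\log B)$ for a prime divisor $B$, then $L^n\prod\beta_i\leq1$.
\item If $\rho(Y)=1$ and $\cG$ is the foliation defined by a linear pencil whose general member $M$ is prime, then $(L^{n-1}\cdot M)\prod\beta_i\leq1$.
\end{enumerate}
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem jets}. For (1), take any basis of $H^0(Y,mL)$ and $D_i=0$.

For (2), write $L\equiv bB$. Take a basis compatible with the order of vanishing along $B$, and put $D_i=\operatorname{ord}_B(s_i)B$. The sum of the orders is
\[
\sum_{j\geq1}h^0(mL-jB)=\frac{bL^n}{(n+1)!}m^{n+1}+o(m^{n+1}).
\]
As $B\cdot\gamma=1/b$, we get $\sigma=\frac1{n+1}$, and here $r=n$.

For (3), write $L\equiv wM$. Let $M'$ be another general member, and put $g_j=h^0(mL-jM)$. The sections of $mL$ vanishing on $jM$ restrict to a space of dimension $g_j-g_{j+1}$ on $M'$, and these spaces form a decreasing filtration. Lift a compatible basis to sections $s_i$ vanishing on $D_i=j_iM$, with $j_i$ maximal. Then $h_m=g_0-g_1$ and $\sum j_i=g_1$. So $V=L^{n-1}\cdot M$, and the average of the $j_i$ is $mw/n+o(m)$. Hence $\sigma=\frac1n$, and here $r=n-1$.
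\end{proof}

\begin{prop}\label{prop equality}
In Proposition~\ref{prop vol}(2), suppose that $Y$ is canonical, $L=-K_Y$, the slopes are distinct, and $L^n\prod\beta_i=1$. Let $q$ be the $\bQ$-Fano index of $Y$. Then $-K_Y\equiv qB$ and $Y\simeq\bP(1,q\beta_n,\dots,q\beta_1)$.
\end{prop}
\begin{proof}
Write $L\sim_\bQ q\Lambda$, where $\Lambda$ generates the Weil divisors modulo numerical equivalence. The numbers $c_i=q\beta_i$ are positive integers, and $\Lambda^n=1/\prod c_i$. Also $B\equiv(q-\sum c_i)\Lambda$, so $\sum c_i\leq q-1$.

Near a very general point $x$, choose analytic coordinates $x_1,\dots,x_n$ in which the HN term of rank $i$ is spanned by $\partial_1,\dots,\partial_i$. At $x$, the filtration of $J^k$ is given by a monomial order. So $\Sigma_m$ is the set of leading exponents at $x$ of the sections of $mL$. Since \eqref{eq jets} is asymptotically extremal, $\Sigma_m$ differs by $o(m^n)$ elements from the set of lattice points of $\{a\geq0\mid\beta\cdot a\leq m\}$.

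Let $\pi$ be the weighted blow-up of $x$ with weights $c_i$, with exceptional divisor $F$ and valuation $u$. For $0\leq t\leq1$, the condition $u\geq tmq$ on $H^0(Y,mL)$ has codimension at least $\#\{a\in\Sigma_m\mid\beta\cdot a<tm\}$ and at most $\#\{a\in\bZ^n_{\geq0}\mid\beta\cdot a<tm\}$. Therefore
\[
\Vol(\pi^*\Lambda-tF)=(1-t^n)\Lambda^n=(\pi^*\Lambda-tF)^n\qquad(0\leq t\leq1).
\]
The volume and the self-intersection agree only up to the Seshadri constant (\cite[Lemma~10]{Liu18}). So $\pi^*\Lambda-F$ is nef.

Let $c\geq1$ be an integer. Then $c\Lambda-K_Y\equiv(c+q)\Lambda$, and $(c+q)\pi^*\Lambda-(c+q-\frac12)F$ is ample. The associated multiplier ideal is
\[
\{f\mid u(f)+\textstyle\sum c_i>c+q-\frac12\}\subset\{f\mid u(f)>c\}.
\]
By Nadel vanishing, $H^0(Y,c\Lambda)$ surjects onto $\OO_{Y,x}/\{u>c\}$. So there is $y_0\in H^0(Y,\Lambda)$ with $y_0(x)\neq0$, and there are $y_i\in H^0(Y,c_i\Lambda)$ with $u(y_i/y_0^{c_i}-x_i)>c_i$. The functions $y_i/y_0^{c_i}$ are local coordinates at $x$. Hence the $y_i$ define a dominant map $Y\dashrightarrow\bP(1,c_1,\dots,c_n)$.

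Since $\Lambda$ is ample and $\Lambda^n=1/\prod c_i$, this map has degree $1$ and no base points (\cite[Theorem~A]{FKL16}). It is finite and birational, hence an isomorphism. The $c_i$ have no common factor $g>1$, since otherwise $y_0^g$ would define a reduced divisor. So the weights are well-formed and $q=1+\sum c_i$. This gives $B\equiv\Lambda$.
\end{proof}

\subsection{Weak Fano $4$-folds with $\rho\geq2$}
By Lemma~\ref{lem major} with $(b_i)=(\frac12,\frac13,\frac1{12},\frac1{12})$ and Proposition~\ref{prop vol}(1), we have:

\begin{cor}\label{cor 2110}
Let $X$ be a $\bQ$-factorial weak Fano $4$-fold, and let $-K_X\cdot\gamma=1$. Suppose that any HN term of $\cT_X$ of rank $1$, $2$, or $3$ has degree at most $\frac12$, $\frac56$, or $\frac{11}{12}$, respectively. Then $(-K_X)^4\leq(\frac54)^4\cdot864=\frac{16875}8$.
\end{cor}

\begin{prop}\label{prop rho}
Let $X_0$ be a $4$-fold as in Lemma~\ref{lem fixed}, with $\rho(X_0)\geq2$. Then $(-K_{X_0})^4\leq\frac{16875}8$.
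\end{prop}
\begin{proof}
{\bf Step 1}. We choose the class $\gamma$.

Consider the Mori fiber spaces $Y\to T$ obtained from MMPs on $X_0$. Each $Y$ is canonical and isomorphic to $X_0$ in codimension $1$, so $\dim T>0$. Each field $\bC(T)$ is algebraically closed in $\bC(X_0)$. No non-constant rational function lies in all these fields: if $B$ is a component of its general fiber, then a $(-B)$-MMP makes $B$ horizontal.

Choose $Y_1\to T_1$ of maximal relative dimension. Then choose $Y_i\to T_i$ successively so that $\bC(T_1)\cap\dots\cap\bC(T_i)$ strictly decreases, until it equals $\bC$ for $i=k$. The transcendence degree drops at each step. So, writing $d_i$ for the relative dimensions, we have $2\leq k\leq5-d_1$.

Let $\cT_i\subset\cT_{X_0}$ be the relative tangent sheaves. They are distinct, $\cT_i\not\subset\cT_1$ for $i\geq2$, and no algebraically integrable foliation of rank less than $4$ contains them all. Let $\gamma_i$ be the class in Notation~\ref{not MFS} for $Y_i\to T_i$ with $D=E=0$. General curves in this class avoid any given subset of codimension $2$, so we may regard them as curves on $X_0$. Put $t_i=1,2,6$ according as $d_i=1,2,3$, and put
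\[
s=\sum t_i,\qquad\gamma=\frac1s\sum t_i\gamma_i.
\]
Then $s\leq12$, and $s\leq6$ if $d_1\leq2$.

\medskip
{\bf Step 2}. We estimate the degree of a saturated subsheaf $\cF\subset\cT_{X_0}$.

Put $\delta_i=c_1(\cF)\cdot\gamma_i$. The sheaf $\cT_{X_0}/\cT_i$ is trivial on a general curve of class $\gamma_i$, so $\delta_i\leq c_1(\cF\cap\cT_i)\cdot\gamma_i$. By Corollary~\ref{cor slopes} and \eqref{eq pos}, Lemma~\ref{lem major} applies to $\cT_i$ and $\gamma_i$, with $(1)$, $(\frac12,\frac12)$, or $(\frac12,\frac13,\frac16)$. Hence $\delta_i\leq1$, and:
\begin{itemize}
\item $\delta_i\leq1-1/t_i$ if $\cT_i\not\subset\cF$;
\item $\delta_i\leq\frac12$ if $\cF\cap\cT_i$ has rank $1$ and $d_i\geq2$;
\item $\delta_i\leq0$ if $\cF\cap\cT_i=0$.
\end{itemize}

Now let $\cF$ be a positive HN term for $\gamma$. It does not contain all the $\cT_i$, so $\deg\cF\leq1-\frac1s\leq\frac{11}{12}$. By \eqref{eq pos}, every HN term is positive.

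Suppose that $\cF$ has rank $2$. If $d_1\leq2$, then $\deg\cF\leq1-\frac1s\leq\frac56$. Let $d_1=3$, so that $k=2$ and $\cT_1\not\subset\cF$. If $\cT_2\not\subset\cF$, then $\deg\cF\leq1-\frac2s\leq\frac56$. If $\cT_2\subset\cF$, then $\cF\cap\cT_1$ has rank $1$, and $\deg\cF\leq1-\frac3s<\frac56$.

Suppose that $\cF$ has rank $1$. Then $\delta_i\leq\frac12$ unless $\cF=\cT_i$, which happens for at most one $i$. In that case take $j=1$ if $i\geq2$, and $j=2$ if $i=1$. Then $\delta_j\leq0$ and $t_j\geq t_i$. So in all cases $\deg\cF\leq\frac12$.

The assertion now follows from Corollary~\ref{cor 2110}.
\end{proof}

\section{Proofs of the main theorems}\label{sec 5}

\begin{proof}[Proof of Theorem~\ref{thm 3}]
By \cite[Theorem~1.7]{Bir21}, there is an effective $\Omega\sim_\bQ-K_X$ with $\lct(X;\Omega)=\alpha$. Let $v$ be a divisor computing this threshold, and put $\kappa=A_{X,0}(v)\geq1$, so that $v(\Omega)=\kappa/\alpha$. Applying \cite[Corollary~1.4.3]{BCHM} to $(X,(\alpha-\epsilon)\Omega)$ for small $\epsilon>0$, we get a $\bQ$-factorial model of Fano type on which $v$ is a divisor $B$, and which extracts no other divisor. There, the pullback of $-K_X$ is $-K+(\kappa-1)B$.

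A $(-B)$-MMP ends with a Mori fiber space $Y\to T$. Put $L=-K_Y+(\kappa-1)B$. It is $\bQ$-linearly equivalent to a divisor $\geq\frac\kappa\alpha B$. So $L\equiv_T\ell\kappa B$ with $\ell\geq1/\alpha>6$. By Lemma~\ref{lem neg}, $(\kappa-1)B$ and $\kappa B$ define an $\ell$-triple on a general fiber. By Theorem~\ref{thm dim2}, $T$ is a point. By Theorem~\ref{thm dim3}, $\ell<858$, which proves (4).

The sheaf $\cT_Y(-\log B)$ has first Chern class $L-\kappa B$, hence degree $1-\frac1\ell>\frac56$. By Corollary~\ref{cor slopes} and \eqref{eq pos}, Lemma~\ref{lem major} applies with $(\frac12,\frac13,\frac16-\frac1\ell)$. Lemma~\ref{lem neg} and Proposition~\ref{prop vol}(2) give
\[
(-K_X)^3\leq L^3\leq\frac1{\beta_1\beta_2\beta_3}\leq\frac{36}{1-6/\ell}\leq\frac{36}{1-6\alpha}.
\]
This is (1). Reid's Riemann--Roch formula gives
\[
h^0(X,-mK_X)\leq\tfrac1{12}m(m+1)(2m+1)(-K_X)^3+2m+1
\]
(see \cite[\S5]{JZZ25}), and (2) follows.

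Suppose that equality holds in (1). By Lemma~\ref{lem neg}, $Y$ is the anti-canonical model of $X$. So $B$ is a divisor on $X$, and $\kappa=1$. The slopes are $\frac12$, $\frac13$, $\frac16-\frac1\ell$. By Proposition~\ref{prop equality},
\[
Y\simeq\bP(1,\tfrac\ell6-1,\tfrac\ell3,\tfrac\ell2)=\bP(1,k,2k+2,3k+3)
\]
for an integer $k\geq1$. Such a space is Gorenstein outside a point of type $\frac1k(1,2,3)$. By the Reid--Tai criterion, it is canonical if and only if $k\leq6$.

Conversely, this space has degree $36(k+1)/k$. The coordinate of weight $1$ shows that $\alpha\leq\frac1{6k+6}$, so $\frac{36}{1-6\alpha}\leq36(k+1)/k$. Hence (1) is an equality. Both the degree and $\alpha$ depend only on the anti-canonical model, so (3) is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm 4}]
Assume that $(-K_X)^4>\frac{16875}8$, and take $X_0$ as in Lemma~\ref{lem fixed}. By Proposition~\ref{prop rho}, $\rho(X_0)=1$. Put $L=-K_{X_0}$.

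By Corollary~\ref{cor slopes} and \eqref{eq pos}, the slopes $\beta_i$ of $\cT_{X_0}$ are positive. By Corollaries~\ref{cor slopes} and \ref{cor 2110}, there is an HN term $\cF$ of rank $3$, and $\beta_4<\frac1{12}$. This foliation is algebraically integrable, and $X_0$ is rationally connected (\cite{Zha06}). So $\cF$ is defined by a linear pencil whose general member $M$ is prime. Write $L\equiv wM$. We have $K_\cF\sim K_{X_0}+2M-R$, where $R\geq0$ is the ramification divisor of the pencil. Hence $\beta_4\leq2/w$.

Apply Lemma~\ref{lem major} to $\cF$ with $(\frac12,\frac13,\frac16-\beta_4)$. By Proposition~\ref{prop vol}(3),
\begin{equation}\label{eq final}
L^4=w\,L^3\cdot M\leq\frac w{\beta_1\beta_2\beta_3}\leq\frac{36w}{1-6\beta_4}.
\end{equation}
The right side is less than $72w$, so $w>24$. It is then at most $36w^2/(w-12)$.

Next we bound $w$. On the family of leaves, write $e^*M=G+H_U$ and $K_U-E_U=e^*K_{X_0}$, where $H_U$ and $E_U$ are effective and exceptional. Let $H$ and $E$ be their restrictions to $G$. Then $(G,-E)$ is $1$-lc, and $-K_G+E\equiv wH$ is ample. Along divisors dominating the base, the divisor $\Delta$ of Proposition~\ref{prop JLL} agrees with $2H_U-E_U-e^*R$. Hence $2H\geq E+H_\red$, and $(G,E,2H)$ is a $\frac w2$-triple. Moreover
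\[
e^*(K_{X_0}+M)|_G=K_G+H-E.
\]
So $H-E$ is the different on the normalization $G$ of $M$, and is therefore effective. Theorem~\ref{thm dim3} gives $w\leq858$. This proves (2).

The function $36w^2/(w-12)$ is strictly increasing for $w\geq24$. Its value at $858$ is less than $31327$, which proves (1). Its value at $84$ is $3528$, which proves the inequality in (3).

Suppose that equality holds in (3). Then $w=84$, and $X_0$ is the anti-canonical model of $X$ by Lemma~\ref{lem neg}. By \eqref{eq final}, the slopes of $\cT_{X_0}$ are $\frac12,\frac13,\frac17,\frac1{42}$. Since $\cF\subset\cT_{X_0}(-\log M)$, the latter sheaf has slopes $\frac12,\frac13,\frac17,\frac1{84}$, whose product is $\frac1{3528}$. Proposition~\ref{prop equality} gives $X_0\simeq\bP(1,1,12,28,42)$. Conversely, this space has degree $3528$.
\end{proof}

\end{document}
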